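\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\renewcommand{\r}{\mathbf r}
\newcommand{\y}{\mathbf y}
\newcommand{\p}{\mathbf p}
\renewcommand{\d}{{\rm d}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\rhoext}{{\rho_{\rm ext}}}
\newcommand{\intRd}{\int_{\R^d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[A short proof of the existence of the dual charge]{A short proof of the existence of the dual charge for the Optimal Transport with Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lelotte proved that the $N$-marginal optimal transport with Coulomb cost has a Kantorovich potential generated by a positive charge of mass at most $N-1$. We give a short proof of this theorem. The bound on the mass follows from a single spherical average. It then provides the compactness needed to solve the dual problem, so that no result from transport theory is used.
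\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Multimarginal Optimal Transport} with Coulomb cost asks for the least electrostatic energy of $N$ classical electrons with a prescribed density. In \emph{Density Functional Theory}, this energy is called the \emph{Strictly-Correlated Electrons} (SCE) functional; see \cite{BDG,FGG}. A solution of the dual problem is, up to sign, an external potential which holds the electrons at the prescribed density.

Physically, one expects this potential to be created by a positive charge that compensates the $N-1$ other electrons. This ansatz was used for computations in \cite{ML}. It was justified by Lelotte \cite[Thm.~1]{Lel}, who named the source the \emph{dual charge}. (Numbered statements from \cite{Lel,BCD} refer to the arXiv versions.)

The proof in \cite{Lel} starts from the bounded Lipschitz Kantorovich potential of \cite{BCD}. Its construction rests on the fact that optimal plans avoid the diagonal, on duality for a truncated cost, and on a separate uniform bound; see also \cite{DP,CDS}. The charge is then produced by Riesz's theorem. To bound its mass, one identifies the limit of the potential at infinity, proves a lemma on the decay of Coulomb potentials, and compares the ground-state energies with $1,\dots,N$ electrons in order to find one which is attained. The later works \cite{Lel2,DL} start from the same existence result, and \cite{Lel2} quotes the upper bound on the mass from \cite{Lel}.

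In this note, we prove the mass bound first and deduce existence from it. By Newton's theorem, the average over a sphere of radius $R$ of the potential of $N-1$ unit charges is at most $(N-1)R^{2-d}$, \emph{wherever the charges are}. This estimate passes to an infimum of such potentials, whether or not the infimum is attained, and it replaces the whole analysis at infinity. The mass bound in turn makes the dual functional coercive, which replaces the results imported from \cite{BCD}.

Several ingredients are borrowed. The use of superharmonicity, of Riesz's theorem, of balayage and of the equilibrium measure comes from \cite{Lel}. Obtaining a conjugate potential by maximality, and a Lipschitz bound by truncation, are standard devices \cite[Lem.~3.3 and Thm.~3.6]{BCD}. Testing the dual constraint with $N-1$ electrons at infinity is done in \cite{BBCD,Lel}. Everything we need from these ideas is proved below, apart from three textbook facts of potential theory.

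\section{Statements on the dual charge}

\subsection{Existence at zero temperature}
Let $d\geq3$ and $N\geq2$, and let $\rho\in L^1(\R^d,\R_+)$ have mass $N$ and support $\Omega$. We write $w(\r)=|\r|^{2-d}$, with $w(0)=+\infty$, and $U^\mu=\mu\ast w$ for the potential of a positive measure $\mu$. The Coulomb cost of $n$ points and the ground-state energy in the potential $-v$ are
\[
c(\r_1,\dots,\r_n)=\sum_{1\leq i<j\leq n}w(\r_i-\r_j),
\]
\[
E_N(v)=\inf_{\r_1,\dots,\r_N\in\R^d}\Big\{c(\r_1,\dots,\r_N)-\sum_{i=1}^Nv(\r_i)\Big\}.
\]
The Kantorovich dual is the problem
\begin{equation}\label{D}\tag{SCE$_D$}
\sup_v J(v),\qquad J(v)=E_N(v)+\intRd v\rho,
\end{equation}
where $v:\R^d\to\R$ is Borel and $\intRd|v|\rho<\infty$. Its value is the SCE functional \cite{DP,BCD}, although we will not use this. Note that $J(0)=0$, and that $J(v+t)=J(v)$ for every constant $t$.

\begin{theorem}[Existence of a dual charge, {\cite[Thm.~1]{Lel}}]\label{thm:main}
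Let $\rho\in L^1(\R^d,\R_+)$ with $\intRd\rho=N\geq2$.
\begin{enumerate}
\item[(i)] Problem \eqref{D} has a bounded Lipschitz maximizer $u=U^{\rhoext}$, where $\rhoext$ is a positive measure with $\rhoext(\R^d)\leq N-1$.
\item[(ii)] If $\Omega$ is bounded, it also has a bounded maximizer $U^\nu$, where $\nu$ is a positive measure with $\supp(\nu)\subset\Omega$ and $\nu(\Omega)=N-1$. Moreover, $U^\nu$ coincides almost everywhere on $\Omega$ with a Lipschitz maximizer.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:env} and~\ref{sec:main}.

\subsection{Continuity of the potential}
In \cite{Lel}, the supremum in \eqref{D} is taken over continuous functions. By (i), this does not change its value, and $u$ is a maximizer in that class too. The potential in (ii) is obtained by balayage, here as in \cite{Lel}, and balayage need not preserve continuity. The next proposition shows that this is unavoidable, so that (ii) is the form in which the assertion holds for every bounded support. We call $\Omega$ \emph{regular} if it is thin at none of its points. This is the case for the closure of a bounded Lipschitz domain.

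\begin{proposition}[Continuity after balayage]\label{prop:cont}
If $\Omega$ is bounded and regular, the maximizer $U^\nu$ in Theorem~\ref{thm:main}(ii) can be taken continuous on $\R^d$. On the other hand, for $d=3$ and $N=2$, there is a compactly supported $\rho$ for which no continuous maximizer is the potential of a measure carried by $\Omega$.
\end{proposition}

Proposition~\ref{prop:cont} is proved in Section~\ref{sec:cont}. It plays no role in the proof of Theorem~\ref{thm:main}.

\section{Proofs}

\subsection{On potential theory}
We denote by $B_R$ the open ball of radius $R$ centered at the origin, and by $\langle f\rangle_R$ the average of $f$ over $\partial B_R$. We use the following classical facts.

\smallskip
\noindent\emph{Newton's theorem} \cite[Thm.~9.7]{LL}. We have $\langle w(\cdot-\y)\rangle_R=\max\{R,|\y|\}^{2-d}$. Hence, for every positive measure $\mu$,
\begin{equation}\label{newton}
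R^{2-d}\mu(B_R)\leq\langle U^\mu\rangle_R\leq R^{2-d}\mu(\R^d).
\end{equation}

\noindent\emph{Riesz's theorem} (\cite[Thm.~1.24]{Lan}, combined with Liouville's theorem). A superharmonic function $f:\R^d\to[0,\infty)$ equals $U^\mu+h$ everywhere, for a positive measure $\mu$ and a constant $h\geq0$.

\smallskip
\noindent\emph{Balayage} \cite[\S\S5.3, 5.7, 7.3]{AG}. Let $K$ be compact and $f:\R^d\to[0,\infty)$ superharmonic. There is a finite positive measure $\sigma$ carried by $K$ such that $U^\sigma\leq f$ on $\R^d$, with equality at each point of $K$ where $K$ is not thin. The other points of $K$ form a polar set, which is Lebesgue-negligible.

\subsection{On envelopes of Coulomb potentials}\label{sec:env}
Throughout, $Y$ stands for $(\y_1,\dots,\y_{N-1})\in(\R^d)^{N-1}$. We call \emph{envelope} a \emph{bounded} function of the form
\begin{equation}\label{env}
u(\r)=\inf_Y\Big\{a(Y)+\sum_{j=1}^{N-1}w(\r-\y_j)\Big\},
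\end{equation}
where $a$ takes values in $[0,+\infty]$ and $\inf a=0$. In particular $u\geq0$.

\begin{lemma}\label{lem:charge}
Let $u$ be an envelope and let $L>0$ satisfy $u\leq L$. Then $u$ is Lipschitz, with a constant depending only on $L$, $N$ and $d$. Moreover, $u=U^\mu$ for a positive measure $\mu$ with $\mu(\R^d)\leq N-1$.
\end{lemma}

\begin{proof}
Replacing $w$ by $\min\{w,L\}$ in \eqref{env} does not change the infimum, because any bracket which is affected remains at least $L\geq u(\r)$. Since $\min\{w,L\}$ is Lipschitz, the first claim follows.

As a continuous infimum of superharmonic functions, $u$ is superharmonic. Thus $u=U^\mu+h$ with $h\geq0$, by Riesz's theorem. Averaging over $\partial B_R$ and using both sides of \eqref{newton}, we find, for every $Y$,
\[
h+R^{2-d}\mu(B_R)\leq\langle u\rangle_R\leq a(Y)+(N-1)R^{2-d}.
\]
Taking the infimum over $Y$ gives
\begin{equation}\label{key}
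h+R^{2-d}\mu(B_R)\leq\langle u\rangle_R\leq(N-1)R^{2-d}\qquad\text{for all }R>0.
\end{equation}
Letting $R\to\infty$, we obtain $h=0$ and $\mu(\R^d)\leq N-1$.
\end{proof}

\begin{lemma}\label{lem:improve}
If $J(v)>-\infty$, there is an envelope $u$ with $J(u)\geq J(v)$.
\end{lemma}

\begin{proof}
After adding a constant, we may assume that $E_N(v)=0$. Consider the set of all functions $\phi:\R^d\to\R$ such that $\phi\geq v$ and
\begin{equation}\label{constraint}
\sum_{i=1}^N\phi(\r_i)\leq c(\r_1,\dots,\r_N)\qquad\text{for all }\r_1,\dots,\r_N.
\end{equation}
It contains $v$. Each of its elements satisfies $\phi(\r)\leq c(\r,Y)-\sum_jv(\y_j)$ for every $Y$. Fix two configurations $Y$ and $Y'$ made of $2(N-1)$ distinct points. The two resulting bounds have no common singularity, so their minimum is bounded. Hence all these $\phi$ lie below one constant $S$.

The supremum of a chain still satisfies \eqref{constraint}, since each constraint involves only $N$ points. Zorn's lemma therefore provides a maximal $\phi$. We claim that
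\begin{equation}\label{conj}
\phi(\r)=\inf_Y\Big\{c(\r,Y)-\sum_{j=1}^{N-1}\phi(\y_j)\Big\}\qquad\text{for all }\r.
\end{equation}
The inequality $\leq$ is \eqref{constraint}. If it were strict at some $\r$, we could raise $\phi$ at this single point to the value of the right-hand side. This preserves \eqref{constraint}, because a configuration in which $\r$ occurs twice has infinite cost, and so contradicts maximality.

Now $c(\r,Y)=c(Y)+\sum_jw(\r-\y_j)$, and the number
\[
m=\inf_Y\Big\{c(Y)-\sum_{j=1}^{N-1}\phi(\y_j)\Big\}\geq-(N-1)S
\]
is finite. By \eqref{conj}, $u=\phi-m$ is of the form \eqref{env}, and $u\leq S-m$. So $u$ is an envelope, and it is continuous by Lemma~\ref{lem:charge}. Finally,
\[
J(u)=J(\phi)\geq\intRd\phi\rho\geq\intRd v\rho=J(v).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of (i)]
Choose $k$ so large that $\intRd(\rho-k)_+\leq\frac12$, and let $\rho_k=\min\{\rho,k\}$. Then $U^{\rho_k}\leq C:=N+k\int_{B_1}w$.

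Let $u=U^\mu$ be an envelope. Since $u\geq0$ and $\inf_Yc(\r,Y)=0$ for every $\r$, we have $E_N(u)\leq-\sup u$. Using Fubini's theorem and $\mu(\R^d)\leq N-1$, we get
\begin{equation}\label{coercive}
J(u)\leq-\sup u+\intRd U^{\rho_k}\,\d\mu+\frac12\sup u\leq(N-1)C-\frac12\sup u.
\end{equation}

By Lemma~\ref{lem:improve} and $J(0)=0$, there is a maximizing sequence of envelopes $u_n$ with $J(u_n)\geq0$. By \eqref{coercive}, we have $0\leq u_n\leq2(N-1)C$, so the $u_n$ are uniformly Lipschitz by Lemma~\ref{lem:charge}. A subsequence thus converges locally uniformly to a bounded continuous function $v$. Along it, $\intRd u_n\rho\to\intRd v\rho$ by dominated convergence. Also $\limsup E_N(u_n)\leq E_N(v)$, as one sees by testing against a fixed configuration. Hence $v$ is a maximizer.

Applying Lemma~\ref{lem:improve} to $v$, we obtain a maximizer $u$ which is an envelope. Lemma~\ref{lem:charge} concludes the proof.
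\end{proof}

\begin{proof}[Proof of (ii)]
Apply balayage on the compact set $\Omega$ to $u$ and to the constant function $1$. This gives finite positive measures $\sigma$ and $\chi$, carried by $\Omega$, such that
\[
U^\sigma\leq u\quad\text{and}\quad U^\chi\leq1\quad\text{on }\R^d,
\]
with equality almost everywhere on $\Omega$. By \eqref{newton} and \eqref{key}, we have $\sigma(\Omega)\leq N-1$. Moreover $\chi\neq0$, because $\Omega$ has positive Lebesgue measure. We can therefore choose $t\geq0$ such that $\nu=\sigma+t\chi$ has mass $N-1$.

Then $0\leq U^\nu\leq u+t$ everywhere, so that $E_N(U^\nu)\geq E_N(u+t)$. Since $U^\nu=u+t$ almost everywhere on $\Omega$, it follows that $J(U^\nu)\geq J(u+t)=J(u)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cont}}\label{sec:cont}

\begin{proof}
If $\Omega$ is regular, then $U^\nu=u+t$ at every point of $\Omega\supset\supp(\nu)$. The continuity principle \cite[\S4.5]{AG} states that the potential of a compactly supported positive measure is continuous on $\R^d$ as soon as its restriction to the support is. This proves the first claim.

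Now let $d=3$ and $N=2$. The map $T(\r)=\r-\r/|\r|$ is a smooth involution of $B_1\setminus\{0\}$, and $|\r-T(\r)|=|\r|+|T(\r)|=1$. Let $\p=(\frac16,0,0)$ and consider the \emph{Lebesgue spine}
\[
A=\{\p\}\cup\Big\{\p+(s,z)\in\overline{B_{1/3}}\;:\;s>0,\ z\in\R^2,\ |z|\leq e^{-1/s}\Big\}.
\]
Its tip $\p$ is an irregular boundary point of $G=B_{1/3}\setminus A$ for the Dirichlet problem, that is, $G$ has no barrier at $\p$ \cite[\S6.6]{AG}. The compact set
\[
\Omega=A\cup\{\tfrac13\leq|\r|\leq\tfrac23\}\cup T(A)
\]
is $T$-invariant, and its interior is connected and dense in it. Let $X$ be uniformly distributed in $\Omega$, and let $\rho$ be the sum of the laws of $X$ and $T(X)$. This is an integrable density of mass $2$ with support $\Omega$.

The function $v_0(\r)=1-|\r|$ satisfies
\[
v_0(\r)+v_0(\r')\leq2-|\r-\r'|\leq|\r-\r'|^{-1},
\]
so $J(v_0)\geq\int v_0\rho=1$. Let $v$ be a continuous maximizer, shifted so that $E_2(v)=0$. Then $v(\r)+v(T(\r))\leq1$ on $\Omega$, while $\int v\rho\geq1$. By continuity, $v(\r)+v(T(\r))=1$ on all of $\Omega$. For nearby points $\r,\r'\in\Omega$, we deduce that
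\[
v(\r')-v(\r)\leq|\r'-T(\r)|^{-1}-1=|\r|-|\r'|+O(|\r'-\r|^2),
\]
with a uniform remainder. Exchanging $\r$ and $\r'$ shows that $v(\r)+|\r|$ has zero gradient in the interior of $\Omega$. It is therefore constant on $\Omega$.

Suppose that $v$ is, up to a constant, the potential of a measure carried by $\Omega$. Then $v(\p)-v$ is harmonic in $G$ and continuous on $\overline G$. On $\partial G\subset\Omega$ it equals $|\r|-|\p|$, which vanishes at $\p$ and is positive elsewhere. By the maximum principle, it is a barrier at $\p$, a contradiction.
\end{proof}

\end{document}
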